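# MGM duality over coalgebras: sharp hypotheses, left–right symmetry, and a Morita theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positselski proved that a dedualizing complex of $C$-$D$-bicomodules induces derived equivalences between left $C$-comodules and left $D$-contramodules. We show that half of his finiteness axiom is always redundant, and that all of it is redundant in countable dimension. We also show that the same complex induces equivalences between right $D$-comodules and right $C$-contramodules. Conversely, for arbitrary coalgebras, any linear triangle equivalence of the bounded derived categories forces the existence of a dedualizing complex. As an application, we determine the cocommutative coalgebras that admit such an equivalence.

## 1. Introduction

Throughout, $C$ and $D$ are arbitrary nonzero coassociative counital coalgebras over a field $k$. A *finite* complex is a bounded one, and "countable" means "at most countable". The *seven symbols* are $\star=\mathrm b,+,-,\varnothing,\mathrm{abs}+,\mathrm{abs}-,\mathrm{abs}$. They label the conventional and absolute derived categories $\mathsf D^\star$, as in [P1].

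The *projective* and *contraflat dimensions* of a finite complex $N$ of right $D$-comodules are
$$\operatorname{pd}N=\sup\{n\mid \operatorname{Ext}^n_D(N,L)\ne0\text{ for some comodule }L\},$$
$$\operatorname{fd}N=\sup\{n\mid H^{-n}(N\odot^{\mathbb L}_DP)\ne0\text{ for some contramodule }P\}.$$
We call $N$ *quasi-finite* if $\operatorname{Ext}^n_D(K,N)$ is finite-dimensional for every $n$ and every finite-dimensional comodule $K$. The same definitions apply to left comodules.

A finite complex $B$ of $C$-$D$-bicomodules thus has four dimensions: $\operatorname{pd}_\ell B,\operatorname{fd}_\ell B$ over $C$, and $\operatorname{pd}_rB,\operatorname{fd}_rB$ over $D$. It defines adjoint functors
$$G=B\odot_D^{\mathbb L}-\ :\ \mathsf D(D\text{-contra})\rightleftarrows\mathsf D(C\text{-comod})\ :\ F=\mathbb R\mathrm{Hom}_C(B,-).$$
The complex $B$ is *dedualizing* if:

* **(i)** $\operatorname{pd}_\ell B<\infty$ and $\operatorname{fd}_rB<\infty$;
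* **(ii)** the homothety maps $D^*\to\mathbb R\mathrm{Hom}_C(B,B)$ and $C^*\to\mathbb R\mathrm{Hom}_D(B,B)$ are quasi-isomorphisms;
* **(iii)** $B$ is quasi-finite over both $C$ and $D$.

### Previous results

Positselski [P1, Theorem 3.6] proved that such a complex gives equivalences
$$\mathsf D^\star(C\text{-comod})\simeq\mathsf D^\star(D\text{-contra})\tag{L}$$
for all seven symbols. He assumed that $C$ is left cocoherent, that $D$ is right cocoherent, and that the cohomology of $B$ is finitely copresented on both sides. These assumptions imply (iii). In [P2] he removed cocoherence and obtained (L) from (i)–(iii) as stated above. To my knowledge, that is the strongest previous result.

There is related work in other settings. Positselski and Šťovíček [PS] derive equivalences with contramodule categories from tilting objects. Hrbek [H] extends Rickard's Morita theory [R] to equivalences between modules over a ring and contramodules over a topological ring; his converse theorem assumes a compatible pair of equivalences, one on each side. Farinati [Fa] studies derived equivalences between two comodule categories given by a cotensor product.

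### New results

Consider also the right-hand equivalences
$$\mathsf D^\star(\text{comod-}D)\simeq\mathsf D^\star(\text{contra-}C).\tag{R}$$

**Theorem A.** *For a finite complex $B$ of $C$-$D$-bicomodules, the following are equivalent.*

* **(a)** *$F$ restricts to an equivalence $\mathsf D^{\mathrm b}(C\text{-comod})\to\mathsf D^{\mathrm b}(D\text{-contra})$.*
* **(b)** *$B$ satisfies (i) and (ii), and is quasi-finite over $D$.*
* **(c)** *$B$ is dedualizing.*
* **(d)** *For all seven symbols, $F$ and $G$ give mutually inverse equivalences* (L)*, and $\mathbb R\mathrm{Hom}_D(B,-)$ and $-\odot^{\mathbb L}_CB$ give mutually inverse equivalences* (R).

*In that case $\operatorname{pd}_\ell B=\operatorname{fd}_\ell B=\operatorname{pd}_rB=\operatorname{fd}_rB$. If $H^*(B)$ has countable dimension, these conditions are also equivalent to:*

* **(e)** *$B$ satisfies (ii), $\operatorname{pd}_\ell B<\infty$, and at least one of $\operatorname{fd}_rB$, $\operatorname{pd}_rB$ is finite.*

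Thus (b)⇒(d) has a weaker hypothesis and a stronger conclusion than the theorems of [P1, P2]. In countable dimension, axiom (iii) can be deleted altogether. The countability assumption is automatic under (iii) when $C$ has countable dimension, for example when $C$ is Artinian.

Taking $B=C=D$ shows that a coalgebra is left Gorenstein in the sense of [P1, Example 3.4] if and only if it is right Gorenstein.

Call a finite complex $T$ of left $C$-comodules *tilting* if:

* $T$ is quasi-finite and $\operatorname{pd}T<\infty$;
* $\operatorname{Ext}^n_C(T,T)=0$ for $n\neq0$;
* $\operatorname{Ext}^*_C(T,M)\ne0$ for every nonzero $M\in\mathsf D^-(C\text{-comod})$.

Such a complex has a coendomorphism coalgebra $\operatorname{Coend}(T)$, constructed in Section 4.

**Theorem B.** *For arbitrary $C$ and $D$, the following are equivalent.*

1. *There is a $k$-linear triangle equivalence* (L) *for one of the symbols $\mathrm b,+,-,\mathrm{abs}+,\mathrm{abs}-$.*
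2. *There is a tilting complex $T$ of left $C$-comodules with $\operatorname{Coend}(T)\cong D$.*
3. *There is a dedualizing complex of $C$-$D$-bicomodules.*
4. *There are $k$-linear triangle equivalences* (L) *and* (R) *for all seven symbols.*

*Neither $\varnothing$ nor $\mathrm{abs}$ can be added to the list in (1).*

**Theorem C.** *Let $C$ be cocommutative, with irreducible components $C_\lambda$. The conditions of Theorem B hold for some coalgebra $D$ if and only if the local rings $C_\lambda^*$ are Noetherian of bounded Krull dimension. One can then take $D=C$.*

I do not know whether countability is needed in (e). As in Rickard's theorem, Theorem B does not assert that a given equivalence is isomorphic to one of the functors $F$. For finite-dimensional algebras, non-standard derived equivalences exist [HXZ].

## 2. Preliminaries

We use the following standard facts and their mirror images.

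**(F1)** Injective comodules are the summands of the cofree comodules $D\otimes V$. They are closed under direct sums, and cotensoring with them is exact. Projective contramodules are the summands of the free contramodules $\operatorname{Hom}_k(D,V)$. The functor $\Phi=D\odot_D-$ is an equivalence from projective left contramodules to injective left comodules. It takes $\operatorname{Hom}_k(D,V)$ to $D\otimes V$, and its inverse is $\Psi=\operatorname{Hom}_D(D,-)$. For projective $P$ one has $N\odot_DP\cong N\square_D\Phi(P)$. See [P3, §0.2].

**(F2)** If $K$ is a finite-dimensional left $C$-comodule, then $Y\square_CK=\operatorname{Hom}_C(K^*,Y)$. Also $\operatorname{Ext}^n_C(K,T\otimes V)=\operatorname{Ext}^n_C(K,T)\otimes V$ for every finite complex $T$.

**(F3)** A complex of injective comodules is the direct sum of a contractible complex and a minimal one [Kr, Appendix B]. For a minimal complex $Y$ and a simple comodule $S$, the complex $\operatorname{Hom}(S,Y)$ has zero differential. This has two consequences.

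* A finite complex is quasi-finite if and only if it has an injective resolution $J$ such that $\operatorname{Hom}(K,J^n)$ is finite-dimensional for all $n$ and all finite-dimensional $K$.
* Let $Y$ be a complex of injective right comodules with $H^n(Y\square_CK)=0$ for all $n\ne0$ and all finite-dimensional $K$. Then $Y$ is the direct sum of $H^0(Y)$ and a contractible complex. If the vanishing also holds for $n=0$, then $Y$ is contractible.

**(F4)** The assignment $U\mapsto U\square_C-$ identifies right $C$-comodules with $k$-linear left exact functors from finite-dimensional left $C$-comodules to vector spaces. Injective comodules correspond to exact functors. See [T, §2].

Unbounded complexes of comodules have homotopy injective resolutions with injective terms, and dually for contramodules [P4, Theorem 2.4]. These resolutions define $F$ and $G$. We write $I(M)$ for the functorial cobar resolution of a comodule, with terms $C^{\otimes(j+1)}\otimes M$. We write $\operatorname{Bar}(P)$ for the functorial bar resolution of a contramodule, with terms $\operatorname{Hom}_k(D,\operatorname{Hom}_k(D^{\otimes j},P))$.

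The next two lemmas isolate the formal part of the proof in [P1].

**Lemma 2.1.**

1. *Suppose $\operatorname{pd}_\ell B\le d<\infty$. Then $F$ is computed, by totalization, by a finite complex $F_0$ of exact $k$-linear functors placed in degrees $\le d$. If the unit $\mathrm{id}\to FG$ is invertible on free contramodules, it is invertible on $\mathsf D^-$.*
2. *Suppose $\operatorname{fd}_rB\le c<\infty$. Then $G$ is computed by a finite complex $G_0$ of exact $k$-linear functors placed in degrees $\ge-c$. If the counit $GF\to\mathrm{id}$ is invertible on cofree comodules, it is invertible on $\mathsf D^+$.*

*Proof.* (1) The terms of $\widetilde F(M)=\operatorname{Hom}_C(B,I(M))$ are exact functors of $M$. Let $Z^n$ denote the functor of $n$-cocycles. The sequence $0\to Z^d\to\widetilde F^d\to Z^{d+1}\to0$ is exact. The functor $Z^{d+1}$ is left exact and preserves epimorphisms, so it is exact. Hence $Z^d$ is exact too.

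Put $F_0=\tau_{\le d}\widetilde F$. Its totalization preserves quasi-isomorphisms. For a fixed large $e$, the natural maps $F_0\to\tau_{\le e}\widetilde F\leftarrow\operatorname{Hom}_C(B,-)$ are quasi-isomorphisms on injective comodules. Applying them to a homotopy injective resolution gives $F\cong F_0$. In particular, $F(\mathsf D^{\le m})\subset\mathsf D^{\le m+d}$.

If the unit is invertible on free contramodules, it is invertible on finite complexes of them. So for a bounded above complex $P$ of free contramodules, the cones of the unit at $P$ and at the stupid truncation $\sigma_{\le m}P$ are isomorphic. The latter cone lies in $\mathsf D^{\le m+a}$, with $a$ independent of $m$. Let $m\to-\infty$.

(2) This is dual, with $G_0=\tau_{\ge-c}(B\odot_D\operatorname{Bar}(-))$. ∎

**Lemma 2.2.** *Suppose (i) holds, the unit is invertible on free contramodules, and the counit is invertible on cofree comodules. Then $F_0$ and $G_0$ induce mutually inverse equivalences* (L) *for all seven symbols.*

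*Proof.* Finite complexes of exact functors induce functors between all seven kinds of derived categories. For a comodule $M$, Lemma 2.1 shows that $G_0F_0(M)$ has cohomology only in degree $0$, naturally isomorphic to $M$. So there are natural quasi-isomorphisms of finite complexes
$$G_0F_0(M)\leftarrow\tau_{\le0}G_0F_0(M)\to M.$$
Apply them termwise to any complex and totalize. The cones are totalizations of finite exact sequences of complexes, so they are absolutely acyclic. Thus $G_0F_0\cong\mathrm{id}$ on every $\mathsf D^\star$. The same argument gives $F_0G_0\cong\mathrm{id}$. ∎

**Lemma 2.3.** *If $\operatorname{pd}_\ell B<\infty$ and $F,G$ are mutually inverse on $\mathsf D^-$, then $\operatorname{fd}_rB=\operatorname{pd}_\ell B$.*

*Proof.* Put $d=\operatorname{pd}_\ell B$ and $c=\operatorname{fd}_rB$. For a contramodule $P$, the functor $F$ takes $\tau_{<-d}GP\to GP$ to a morphism from an object of $\mathsf D^{<0}$ to $P$. This morphism is zero and $F$ is faithful, so $\tau_{<-d}GP=0$. Thus $c\le d$.

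For a comodule $M$, the functor $G$ takes $FM\to\tau_{>c}FM$ to a morphism from $M$ to an object of $\mathsf D^{>0}$. In the same way, $d\le c$. ∎

## 3. Removing the finiteness axiom

We prove that each of (b) and (e) implies the hypotheses of Lemma 2.2, and hence (a). An inverse system is *pro-zero* if each of its terms receives a zero transition map.

Let $B\to J$ be an injective resolution of right $D$-comodules. Let $(B_\alpha,C_\alpha)$ run over the directed set of pairs in which $B_\alpha\subset B$ is a finite-dimensional subcomplex of bicomodules and $C_\alpha\subset C$ is a finite-dimensional subcoalgebra coacting on $B_\alpha$. The homothety map $C^*\to\operatorname{Hom}_D(B,J)$ is the inverse limit of the maps
$$h_\alpha\colon C_\alpha^*\to\operatorname{Hom}_D(B_\alpha,J).$$
Let $U_\alpha$ be the cone of $h_\alpha$.

**Lemma 3.1.** *For a finite-dimensional complex $N$ of right $D$-comodules there is a natural isomorphism*
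$$N\odot_D^{\mathbb L}F(C\otimes V)\cong\operatorname{Hom}_k(\operatorname{Hom}_D(N,J),V).\tag{3.1}$$
*The counit is invertible on all cofree comodules if and only if the system $\{H^n(U_\alpha)\}$ is pro-zero for every $n$.*

*Proof.* We have $F(C\otimes V)=\operatorname{Hom}_k(B,V)$, and $\operatorname{Hom}_k(J,V)$ is a projective resolution of it. For an injective right comodule $L$, the map
$$N\odot_D\operatorname{Hom}_k(L,V)\to\operatorname{Hom}_k(\operatorname{Hom}_D(N,L),V),\qquad x\otimes\phi\mapsto\bigl(f\mapsto\phi(f(x))\bigr),$$
is bijective. Indeed, for $L=W\otimes D$ both sides equal $N\otimes\operatorname{Hom}_k(W,V)$. This proves (3.1).

The counit is induced by $x\otimes\phi\mapsto x_{(-1)}\otimes\phi(x_{(0)})$. Under (3.1) and the identification $C_\alpha\otimes V=\operatorname{Hom}_k(C_\alpha^*,V)$, it becomes $\varinjlim_\alpha\operatorname{Hom}_k(h_\alpha,V)$. So it is invertible exactly when
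$$\varinjlim_\alpha\operatorname{Hom}_k(H^n(U_\alpha),V)=0\quad\text{for all }n.$$
Pro-zero systems have this property. For the converse, take $V=H^n(U_\alpha)$ and consider its identity map. ∎

The next lemma is the linear version of an argument of Gray [G].

**Lemma 3.2.** *A tower $V_0\leftarrow V_1\leftarrow\cdots$ of vector spaces of countable dimension with $\varprojlim V_i=\varprojlim^1V_i=0$ is pro-zero.*

*Proof.* Fix $i$, and let $W_j\subset V_i$ be the image of $V_j$ for $j\ge i$. Since $\varprojlim^1$ is right exact, $\varprojlim^1W_j=0$. Hence $V_i$ surjects onto
$$\varprojlim V_i/W_j\cong\prod_jW_j/W_{j+1}.$$
An infinite product of nonzero spaces has uncountable dimension, so the $W_j$ stabilize. The stable images form a tower of surjections with zero limit. They are therefore zero. ∎

**Lemma 3.3.** *Let $N$ be a finite complex of right $D$-comodules. If $D$ and $N$ have countable dimension and $\operatorname{pd}N\le d$, then $\operatorname{fd}N\le d+1$.*

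*Proof.* Fix $n\ge d+2$. Write $N$ as the union of an increasing sequence of finite-dimensional subcomplexes $N_i$. Let $I_i$ be the cobar resolution of the complex of left $D$-comodules $N_i^*$, and let $Z^n(I_i)$ be its comodule of $n$-cocycles. The comodule $Z=\bigoplus_iZ^n(I_i)$ has countable dimension. Write it as the union of an increasing sequence of finite-dimensional subcomodules $Z_a$, and put $L=\bigoplus_aZ_a^*$.

For $q>d$, consider the tower, indexed by $i$,
$$\operatorname{Ext}_D^q(N_i,L)\cong\bigoplus_a\operatorname{Ext}_D^q(Z_a,N_i^*).$$
Its terms have countable dimension. By the Milnor exact sequence, its limit is a quotient of $\operatorname{Ext}^q_D(N,L)=0$, and its $\varprojlim^1$ embeds in $\operatorname{Ext}_D^{q+1}(N,L)=0$. By Lemma 3.2 it is pro-zero. Thus the towers $\operatorname{Ext}^q_D(Z_a,N_i^*)$ are pro-zero uniformly in $a$. The Milnor sequence
$$0\to{\varprojlim_a}^1\operatorname{Ext}_D^{n-1}(Z_a,N_i^*)\to\operatorname{Ext}_D^n(Z,N_i^*)\to\varprojlim_a\operatorname{Ext}_D^n(Z_a,N_i^*)\to0$$
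now shows that the tower $\operatorname{Ext}^n_D(Z,N_i^*)$ is pro-zero.

Given $i$, choose $j$ for which its transition map vanishes, and let $f\colon I_j\to I_i$ be the induced map. The inclusion $Z^n(I_j)\to I_j^n$ defines an Ext class killed by $f$. So the restriction of $f^n$ to $Z^n(I_j)$ lifts to $I_i^{n-1}$. Extend the lift to $h\colon I_j^n\to I_i^{n-1}$. Then $f^n-\partial h$ vanishes on cocycles. By injectivity of $I_i^n$,
$$f^n=\partial h+h'\partial\tag{3.2}$$
for some comodule map $h'\colon I_j^{n+1}\to I_i^n$.

Let $P$ be a contramodule. Since $N_i$ is finite-dimensional, $N_i\odot_DP=\operatorname{Cohom}_D(N_i^*,P)$. The functor $\operatorname{Cohom}_D(M,P)$ is exact in $M$ for projective $P$, and exact in $P$ for injective $M$ [P1, §2]. Hence $N_i\odot^{\mathbb L}_DP$ is computed by $\operatorname{Cohom}_D(I_i,P)$. By (3.2), the map
$$H^{-n}(N_i\odot^{\mathbb L}_DP)\to H^{-n}(N_j\odot^{\mathbb L}_DP)$$
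is zero. Passing to the direct limit gives $H^{-n}(N\odot^{\mathbb L}_DP)=0$. ∎

**Proposition 3.4.** *Each of (b) and (e) implies the hypotheses of Lemma 2.2.*

*Proof.* **The counit, assuming (b).** By (F3), we can choose $J$ so that all terms of all $U_\alpha$ are finite-dimensional. Inverse limits are exact on finite-dimensional spaces, so (ii) gives $\varprojlim H^n(U_\alpha)=0$. A system of finite-dimensional spaces with zero limit is pro-zero. Apply Lemma 3.1.

**The counit, assuming (e).** We may replace $B$ by a quasi-isomorphic subcomplex of bicomodules of countable dimension. To construct one, take the subcomplex generated by cocycles representing a basis of $H^*(B)$. Enlarge it to kill the kernel of the map on cohomology, repeat countably many times, and take the union.

The left coaction now lands in $C'\otimes B$ for a subspace $C'\subset C$ of countable dimension. Functionals vanishing on $C'$ act by zero on $B$, so (ii) forces $C'=C$. Likewise $D$ has countable dimension. By Lemma 3.3, (i) holds under either alternative in (e).

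Choose $J$ of countable dimension, and choose a cofinal sequence of indices $\alpha$. The $U_\alpha$ then form a tower of complexes with surjective transition maps, whose limit is acyclic by (ii). The Milnor sequence gives $\varprojlim H^n(U_\alpha)=\varprojlim^1H^n(U_\alpha)=0$. Apply Lemmas 3.2 and 3.1.

**The unit, in both cases.** By Lemma 2.1, the counit is invertible on $\mathsf D^+$. By the triangle identity, the unit is invertible at $FM$ for every $M\in\mathsf D^+$.

Let $J'$ be an injective resolution of $B$ over $C$. For a set $S$, let $M$ be the termwise product, in $C$-comod, of $S$ copies of $J'$. By (ii),
$$FM=\operatorname{Hom}_C(B,J')^S\cong(D^*)^S=\operatorname{Hom}_k(D,k^S).$$
Every vector space is a summand of some $k^S$. So every free contramodule is a summand of such an $FM$, and the unit is invertible on it. ∎

## 4. Necessity

Let $T$ be a quasi-finite finite complex of left $C$-comodules with $\operatorname{Ext}_C^n(T,T)=0$ for $n\neq0$. Choose an injective resolution $J$ as in (F3). Put
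$$E=\varinjlim_\alpha\operatorname{Hom}_C(T_\alpha,J)^*,$$
where $T_\alpha$ runs over the finite-dimensional subcomplexes of $T$. Then
$$\operatorname{Hom}_C(T,J\otimes V)=\varprojlim_\alpha\bigl(\operatorname{Hom}_C(T_\alpha,J)\otimes V\bigr)=\operatorname{Hom}_k(E,V).$$
Taking $V=k$ shows that $E$ has cohomology only in degree $0$. Put $\operatorname{Coend}(T)=H^0(E)$. For every $V$ we obtain
$$\operatorname{Ext}_C^n(T,T\otimes V)=\begin{cases}\operatorname{Hom}_k(\operatorname{Coend}(T),V)&n=0,\\0&n\neq0.\end{cases}\tag{4.1}$$

Let $\rho\colon T\to T\otimes\operatorname{Coend}(T)$ be the morphism in the derived category corresponding to the identity. As in Takeuchi's construction [T], there are unique linear maps $\Delta,\varepsilon$ with
$$(1\otimes\Delta)\rho=(\rho\otimes1)\rho,\qquad(1\otimes\varepsilon)\rho=1.$$
By uniqueness, they make $\operatorname{Coend}(T)$ a coalgebra. For a functional $f$ on it, put $r(f)=(1\otimes f)\rho$. Then $r(f)r(g)=r((f\otimes g)\Delta)$.

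**Lemma 4.1.** *Let $\Xi\colon\mathsf D^{\mathrm b}(C\text{-comod})\to\mathsf D^{\mathrm b}(D\text{-contra})$ be a $k$-linear triangle equivalence, and let $\Xi(T)\cong D^*$. Then $T$ is tilting and $\operatorname{Coend}(T)\cong D$.*

*Proof.* We have $\operatorname{Ext}^n_C(T,M)=H^n(\Xi M)$ for $M\in\mathsf D^{\mathrm b}$. Hence $\operatorname{Ext}_C^n(T,T)=0$ for $n\ne0$. If there were comodules $M_n$ with $\operatorname{Ext}^n_C(T,M_n)\ne0$ for infinitely many $n$, then $\Xi(\bigoplus M_n)$ would be unbounded. So $d=\operatorname{pd}T$ is finite.

*Quasi-finiteness.* Both $\Xi(T\otimes V)$ and $\operatorname{Hom}_k(D,V)$ represent the functor $P\mapsto\operatorname{Hom}_k(V,H^0P)$. They are therefore isomorphic, naturally in $V$. For finite-dimensional $K$, (F2) gives
$$\operatorname{Ext}^n_C(K,T)\otimes V\cong\operatorname{Ext}^n(\Xi K,\operatorname{Hom}_k(D,V)).$$
The right side preserves products in $V$. Hence $\operatorname{Ext}^n_C(K,T)$ is finite-dimensional.

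*The coalgebra.* The isomorphism $\operatorname{Ext}_C^0(T,T\otimes V)\cong\operatorname{Hom}_k(D,V)$ identifies $\operatorname{Coend}(T)$ with $D$ as a vector space. Under this identification, $\Xi(r(f))$ is the endomorphism of $D^*$ sending the counit to $f$, namely $\phi\mapsto(f\otimes\phi)\Delta_D$. Thus $r(f)r(g)=r((f\otimes g)\Delta_D)$, and the two comultiplications agree.

*Generation.* Choose $c$ with $\Xi(C)\in\mathsf D^{\ge-c}$. For bounded $M$ we have $H^n(M)^*=\operatorname{Ext}^{-n}(\Xi M,\Xi C)$. So $\Xi M\in\mathsf D^{\le m}$ implies $M\in\mathsf D^{\le m+c}$.

Let $Z\in\mathsf D^-$ satisfy $\operatorname{Ext}^*_C(T,Z)=0$. For every $m$,
$$\mathbb R\mathrm{Hom}_C(T,\tau_{>m}Z)\cong\mathbb R\mathrm{Hom}_C(T,\tau_{\le m}Z)[1].$$
The right side lies in $\mathsf D^{\le m+d}$, by Lemma 2.1 applied with $k$ in place of $D$. Since $\tau_{>m}Z$ is bounded, it lies in $\mathsf D^{\le m+d+c}$. Letting $m\to-\infty$ gives $Z=0$. ∎

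**Proof of (a)⇒(c).** Any $P\in\mathsf D^{\mathrm b}(D\text{-contra})$ is isomorphic to $FM$ with $M$ bounded. Then
$$H^{-n}(GP)^*=\operatorname{Ext}^n_C(GP,C)=\operatorname{Ext}^n(FM,FC)=H^{-n}(M)^*.$$
So $G$ preserves boundedness. On $\mathsf D^{\mathrm b}$ it is left adjoint to an equivalence, so the unit and counit are invertible there.

If $H^{-n}(GP_n)\ne0$ for contramodules $P_n$ and infinitely many $n$, then $G(\prod P_n)$ would be unbounded. Hence $\operatorname{fd}_rB<\infty$. The unit at $D^*$ is the homothety map $D^*\to FB$, which is therefore invertible. By Lemma 4.1, $\operatorname{pd}_\ell B<\infty$ and $B$ is quasi-finite over $C$.

By Lemma 2.2, $F$ is an equivalence of the unbounded derived categories, so it preserves coproducts. The functor $N\odot^{\mathbb L}_D-$ also preserves coproducts, being a left adjoint. By (3.1), the functor $V\mapsto\operatorname{Hom}_k(\operatorname{Ext}^n_D(N,B),V)$ preserves direct sums for each finite-dimensional $N$. So $\operatorname{Ext}^n_D(N,B)$ is finite-dimensional, and $B$ is quasi-finite over $D$.

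Finally, choose $J$ in Section 3 so that the $U_\alpha$ have finite-dimensional terms. Lemma 3.1 gives
$$H^n(\varprojlim U_\alpha)=\varprojlim H^n(U_\alpha)=0.$$
This is the remaining homothety condition. ∎

## 5. Left–right symmetry

In this section $B$ is dedualizing and $d=\operatorname{pd}_\ell B$. By Section 3, $F$ and $G$ are mutually inverse. We first construct an inverse of $B$ with respect to the cotensor product.

**Proposition 5.1.** *There is a complex $X$ of $D$-$C$-bicomodules, placed in degrees $\le d$, with the following properties.*

1. *Each term is $X^i=D\otimes U^i$, where $U^i$ is an injective right $C$-comodule.*
2. *For $W=X\square_CB$, there is a bicomodule isomorphism $H^0(W)\cong D$. As a complex of left $D$-comodules, $W$ is the direct sum of $H^0(W)$ and a contractible complex.*
3. *For $W'=B\square_DX$, there is a bicomodule isomorphism $H^0(W')\cong C$. As a complex of right $C$-comodules, $W'$ is the direct sum of $H^0(W')$ and a contractible complex.*

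*Proof.* (1) For a comodule $M$, let $\mathcal P(M)$ be the total complex of $\operatorname{Bar}(F_0M)$. It is a projective resolution of $FM$ placed in degrees $\le d$. Its terms have the form $\operatorname{Hom}_k(D,u^i(M))$, where the $u^i$ are exact $k$-linear functors to vector spaces. Put $\mathcal X(M)=\Phi\mathcal P(M)$, a complex with terms $D\otimes u^i(M)$.

By (F4), there is a complex $X$ as in (1) with $X\square_CK\cong\mathcal X(K)$ naturally for finite-dimensional $K$. Taking the direct limit over finite-dimensional subcomodules gives a natural map
$$\theta_M\colon X\square_CM\to\mathcal X(M)$$
for every comodule $M$.

*Claim: $\theta_M$ is a homotopy equivalence of complexes of left $D$-comodules.*

Suppose first that $M=\bigoplus K_j$ with each $K_j$ finite-dimensional. Since $F$ preserves coproducts, $\coprod\mathcal P(K_j)\to\mathcal P(M)$ is a quasi-isomorphism of bounded above complexes of projectives. It is therefore a homotopy equivalence, and $\Phi$ takes it to $\theta_M$.

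In general, fix a finite-dimensional right $D$-comodule $N$ and put $\mathcal Z(M)=N\square_D\operatorname{cone}(\theta_M)$. This is a complex of exact functors of $M$, placed in degrees $\le d$. Every $M$ fits into an exact sequence
$$0\to M'\to\bigoplus K_j\to M\to0$$
with finite-dimensional $K_j$. Hence $H^n\mathcal Z(M)\cong H^{n+1}\mathcal Z(M')$. Descending induction on $n$ shows that $H^n\mathcal Z(M)=0$ for all $M$ and $n$. The cone of $\theta_M$ has injective terms, so it is contractible by (F3). This proves the claim. By the stupid filtration, the claim extends to finite complexes $M$.

(2) The complex $\mathcal P(B)$ is a projective resolution of $FB\cong D^*$. So $\mathcal X(B)$, and hence $W$, is homotopy equivalent to $\Phi(D^*)=D$ as a complex of left comodules. By (F3), $W$ has the asserted decomposition.

It remains to compare the right coactions on $H^0(W)\cong D$. A functional $f\in D^*$ acts on $B$ by a $C$-colinear endomorphism $r_f$, and $\theta_B$ intertwines $X\square_Cr_f$ with $\mathcal X(r_f)$. The endomorphism $F(r_f)$ of $D^*$ sends the counit to $f$. The functor $\Phi$ takes it to the endomorphism $(1\otimes f)\Delta$ of $D$. So $H^0(W)\cong D$ respects the action of every $f$, and is a bicomodule isomorphism.

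(3) The terms of $W'$ are injective right $C$-comodules. For finite-dimensional $K$, (F1) gives
$$W'\square_CK=B\square_D\Phi\mathcal P(K)=B\odot_D\mathcal P(K).$$
This complex represents $GF(K)\cong K$, naturally in $K$. So (F3) gives the decomposition. Let $K$ run over the finite-dimensional subcoalgebras of $C$ and pass to the direct limit. This gives an isomorphism of left comodules $H^0(W')\cong C$. By naturality with respect to the left comodule endomorphisms of these subcoalgebras, it also respects the right coactions. ∎

**Proof of (c)⇒(d) and of the equality of dimensions.** For a bounded above complex $L$ of right $D$-comodules, put $\Theta(L)=L\square_DX$. This is a bounded above complex of injective right $C$-comodules.

Suppose $L$ is acyclic. For finite-dimensional $K$, the complex $X\square_CK$ is bounded above with injective terms, so $\Theta(L)\square_CK$ is acyclic. By (F3), $\Theta(L)$ is contractible. Thus $\Theta$ defines a functor to the homotopy category,
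$$\Theta\colon\mathsf D^-(\text{comod-}D)\to\mathsf K^-(\text{injective right }C\text{-comodules}).$$
It has two properties.

*First, $\Theta$ is faithful.* The maps $W\leftarrow\tau_{\le0}W\to D$ are maps of complexes of bicomodules and homotopy equivalences of complexes of left comodules. They therefore give a natural isomorphism
$$\Theta(L)\square_CB=L\square_DW\cong L$$
in $\mathsf D^-(\text{comod-}D)$.

*Second, $\Theta(Y\square_CB)\cong Y$ for every bounded above complex $Y$ of injective right $C$-comodules.* Consider the maps $W'\leftarrow\tau_{\le0}W'\to C$. All three complexes have injective terms as right comodules, and both maps remain quasi-isomorphisms after applying $-\square_CK$. Since $Y$ is bounded above with injective terms, they also remain so after applying $Y\square_C-\square_CK$. By (F3), applied to the cones, the maps
$$Y\square_CW'\leftarrow Y\square_C\tau_{\le0}W'\to Y$$
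are homotopy equivalences. In particular, $\Theta(B)\cong C$.

Let $L$ be a right $D$-comodule. These two properties give an injection
$$\operatorname{Ext}_D^n(B,L)\hookrightarrow\operatorname{Hom}_{\mathsf K}(C,\Theta(L)[n]).$$
The target vanishes for $n>d$, because $\Theta(L)$ is placed in degrees $\le d$. Hence $\operatorname{pd}_rB\le d$.

Let $Q$ be a right $C$-contramodule. By (F1), it has a projective resolution of the form $\Psi(Y)$, and $L=Y\square_CB$ represents $Q\odot_C^{\mathbb L}B$. The complex $\Theta(\tau_{<-d}L)$ is placed in negative degrees. Therefore
$$\operatorname{Hom}_{\mathsf K}(\Theta(\tau_{<-d}L),\Theta(L))\cong\operatorname{Hom}_{\mathsf D}(\Psi\Theta(\tau_{<-d}L),Q)=0.$$
By faithfulness, the map $\tau_{<-d}L\to L$ is zero in the derived category. Hence $\operatorname{fd}_\ell B\le d$.

Conditions (ii) and (iii) are symmetric. So $B$ is also dedualizing for the pair $(D^{\mathrm{op}},C^{\mathrm{op}})$, and Section 3 gives (R). Applying the argument above to that pair gives $\operatorname{pd}_\ell B\le\operatorname{pd}_rB$. Lemma 2.3, applied on both sides, now shows that all four dimensions agree. ∎

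The implications (c)⇒(b), (c)⇒(e) and (d)⇒(a) are immediate. This completes the proof of Theorem A.

## 6. The Morita theorem

We must lift a coaction in the derived category to an actual coaction on a complex. We adapt Keller's method of strong homotopy actions [Ke] to coalgebras.

**Lemma 6.1.** *Let $T$ be a finite complex of left $C$-comodules with $\operatorname{Ext}^n_C(T,T\otimes V)=0$ for all $n<0$ and all $V$. Let $\rho\colon T\to T\otimes D$ be coassociative and counital in $\mathsf D^{\mathrm b}(C\text{-comod})$. Then there are a finite complex $B$ of $C$-$D$-bicomodules and an isomorphism $T\cong B$ in that category which carries $\rho$ to the coaction of $B$.*

*Proof.* Let $J$ be a bounded below injective resolution of $T$. Each $J\otimes V$ is again a bounded below complex of injectives. So $\rho$ is represented by a chain map $\rho\colon J\to J\otimes D$ that is coassociative and counital up to homotopy.

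Let $\Omega=\bigoplus_{n\ge0}\Omega_n$, where $\Omega_n=(D[-1])^{\otimes n}$, be the unreduced cobar algebra. Its differential is determined by $d_\Omega s=-(s\otimes s)\Delta$, where $s\colon D\to D[-1]$ is the canonical map of degree $1$. We call $n$ the *weight*.

Given $C$-colinear maps $\rho_n\colon J\to J\otimes\Omega_n$ of degree $1$ for $n\geq1$, define an operator on $J\otimes\Omega$ by
$$\partial(x\otimes w)=\Bigl(d_Jx+\sum_{n\ge1}\rho_nx\Bigr)w+(-1)^{|x|}x\otimes d_\Omega w.$$
The sum is finite because $J$ is bounded below. The operator $\partial^2$ is right $\Omega$-linear.

*Choosing the $\rho_n$ so that $\partial^2=0$.* Start with $\rho_1=(1\otimes s)\rho$ and all other $\rho_n$ zero. Then $\partial^2$ raises weight by at least $2$.

Suppose that $\rho_1,\dots,\rho_{n-1}$ have been chosen so that $\partial^2$ raises weight by at least $n$. Let $\omega_n\colon J\to J\otimes\Omega_n$ be its component of weight $n$. Since $\partial$ commutes with $\partial^2$, this is a cocycle of degree $2$ in $\operatorname{Hom}_C(J,J\otimes\Omega_n)$. Its class lies in
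$$\operatorname{Ext}_C^{2-n}(T,T\otimes D^{\otimes n}).$$
For $n=2$, it is the class of $(\rho\otimes1)\rho-(1\otimes\Delta)\rho$, which is zero. For $n>2$, the whole group is zero. Choose $\rho_n$ with coboundary $-\omega_n$. This cancels $\omega_n$ and leaves the lower weights unchanged. Induction gives $\partial^2=0$.

*The complex $(J\otimes\Omega,\partial)$ is acyclic.* The weight filtration is finite in each degree. The rows of the first page of its spectral sequence are the augmented cobar resolutions of the counital right $D$-comodules $H^q(J)$. These are exact.

*The bicomodule complex.* Put $B'=(J\otimes\Omega_{\ge1})[1]$, with the right coaction $\delta$ given by comultiplication in the last tensor factor. The differential is $C$-colinear and $D$-colinear. For the term that comultiplies the last factor, $D$-colinearity is coassociativity; for all other terms it is immediate. By the acyclicity just proved, the connecting map $u=\sum\rho_n\colon J\to B'$ is a quasi-isomorphism.

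Let $p\colon B'\to J\otimes D$ be the projection to weight one. It is a map of complexes of bicomodules, and $pu=\rho$. Put $\pi=(1\otimes\varepsilon)p$. Then $\pi u$ is homotopic to the identity, so $\pi$ is inverse to $u$ in the derived category. Moreover,
$$(\pi\otimes1)\delta u=pu=\rho.$$
Thus $u$ carries $\rho$ to $\delta$. Take $B=\tau_{\le m}B'$ for large $m$. ∎

The next lemma follows the approach of [R, §6].

**Lemma 6.2.** *A triangle equivalence* (L) *for $\star=+,-,\mathrm{abs}+$ or $\mathrm{abs}-$ restricts to an equivalence of the bounded derived categories.*

*Proof.* We use only that both abelian categories have countable products and coproducts. By passing to opposite categories, it suffices to treat $\mathsf T=\mathsf D^+$ and $\mathsf T=\mathsf D^{\mathrm{abs}+}$.

Let $X$ be a finite complex in degrees $\le m$. In any roof $X\leftarrow X'\to Y$ representing a morphism of $\mathsf T$, we may replace $X'$ by the finite complex $\tau_{\le m}X'$. This is because finite acyclic complexes are absolutely acyclic. It follows that $\mathsf D^{\mathrm b}\to\mathsf T$ is fully faithful, and that
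$$\text{for every }Y\in\mathsf T,\quad\operatorname{Hom}_{\mathsf T}(X,Y[-n])=0\ \text{ for }n\gg0.\tag{6.1}$$

Conversely, let $X\in\mathsf T$ satisfy (6.1). Take the termwise product $Y=\prod_{n\ge0}(\tau_{\ge n}X)[n]$. Since $\tau_{\ge n}X$ is a summand of $Y[-n]$, the map $X\to\tau_{\ge n}X$ vanishes in $\mathsf T$ for large $n$. This map is termwise surjective and its kernel is a finite complex. So $X$ is a retract of a finite complex. Since $\mathsf D^{\mathrm b}$ is idempotent complete [BS], $X$ is isomorphic to a finite complex.

Thus (6.1) characterizes $\mathsf D^{\mathrm b}$ inside $\mathsf T$. This condition is preserved by triangle equivalences. ∎

**Proof of Theorem B.** Lemmas 6.2 and 4.1 give (1)⇒(2). Theorem A gives (3)⇒(4), and (4)⇒(1) is trivial.

Assume (2). By (4.1), Lemma 6.1 applies to the universal coaction on $T$. It gives a finite complex $B$ of bicomodules with $\operatorname{pd}_\ell B<\infty$. The unit at a free contramodule is the map
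$$\operatorname{Hom}_k(D,V)\to\mathbb R\mathrm{Hom}_C(B,B\otimes V),\qquad f\mapsto(1\otimes f)\delta.$$
It is invertible by (4.1). By Lemma 2.1, the unit is invertible on $\mathsf D^-$.

For $M\in\mathsf D^-(C\text{-comod})$, the cone of the counit $GFM\to M$ is bounded above. By the triangle identity, it is annihilated by $F$. Since $T$ is tilting, the cone is zero. Thus $F$ and $G$ are mutually inverse on $\mathsf D^-$.

Lemma 2.3 gives $\operatorname{fd}_rB<\infty$, and Lemma 2.2 gives condition (a). By Theorem A, $B$ is dedualizing. This proves (3). The last assertion of the theorem follows from the next example. ∎

**Example 6.3.** For $r\ge1$, let $A_r$ be the path algebra of the linearly oriented quiver with consecutive arrows $a_1,\dots,a_{2r}$. Put
$$\Lambda_r=A_r/(a_1a_2,\ a_3a_4,\ \dots,\ a_{2r-1}a_{2r}).$$
The algebra $\Lambda_r$ is a gentle tree algebra. It is therefore iterated tilted of type $\mathbb A_{2r+1}$ [AH], and derived equivalent to $A_r$. Its global dimension is $2$, since the relations do not overlap.

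Put $C=\bigoplus_rA_r^*$ and $D=\bigoplus_r\Lambda_r^*$. The comodule and contramodule categories of a direct sum of coalgebras are the products of those of the summands [P3, Lemma A.2.2]. So (L) holds for $\star=\varnothing$. It also holds for $\star=\mathrm{abs}$, because acyclicity and absolute acyclicity agree in finite homological dimension [P3, Remark 2.1].

Suppose a dedualizing complex existed. Since $C$ is hereditary, every indecomposable object of $\mathsf D^{\mathrm b}(C\text{-comod})$ is a shifted comodule. The indecomposable objects of $\mathsf D^{\mathrm b}(D\text{-contra})$ would then have uniformly bounded cohomological amplitude.

However, over $\Lambda_r$ there is a minimal complex of $r+2$ indecomposable projectives with differentials
$$a_1,\ a_2a_3,\ a_4a_5,\ \dots,\ a_{2r-2}a_{2r-1},\ a_{2r}.$$
It is indecomposable because all its differentials are nonzero. Its cohomological amplitude is at least $r-1$, because the global dimension is $2$. This is a contradiction.

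## 7. Cocommutative coalgebras

**Proof of Theorem C.** *Necessity.* Let $B$ be dedualizing. Products of contramodules are exact. So the product in $\mathsf D(C\text{-comod})$ of any family of comodules $M_i$, which is $G(\prod FM_i)$, lies in $\mathsf D^{\le m}$ for a fixed $m\ge0$.

This product is computed by the termwise product of injective resolutions. The product of comodules $J_i$ is $\varinjlim_E\prod_i\operatorname{Hom}_C(E^*,J_i)$, where $E$ runs over the finite-dimensional subcoalgebras.

Fix $\lambda$. Let $A=C_\lambda^*$, with maximal ideal $\mathfrak m$ and residue field $\kappa$, a finite extension of $k$. For $C_\lambda$-comodules $M_i$ we obtain
$$\varinjlim_{\mathfrak a}\prod_i\operatorname{Ext}^n_C(A/\mathfrak a,M_i)=0\qquad(n>m),\tag{7.1}$$
where $\mathfrak a$ runs over the open ideals of $A$.

Put $n=m+1$. Take $M_i=\kappa$, with the index set $\operatorname{Ext}^n_C(\kappa,\kappa)$, and apply (7.1) to the tautological element. This gives an open ideal $\mathfrak a\subset\mathfrak m$ such that
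$$\operatorname{Ext}^n_C(\kappa,\kappa)\to\operatorname{Ext}^n_C(A/\mathfrak a,\kappa)\quad\text{is zero}.\tag{7.2}$$

Suppose that $\mathfrak m/\overline{\mathfrak m^2}$ is infinite-dimensional. Since $\mathfrak a$ has finite codimension, it contains elements $x_1,\dots,x_n$ that are $\kappa$-linearly independent in this quotient. They remain independent modulo some open ideal $\mathfrak b$ with $\mathfrak m^2\subset\mathfrak b\subset\mathfrak m$. Choose ideals $\mathfrak b\subset\mathfrak b_i\subset\mathfrak m$ such that $x_i$ is a basis of $\mathfrak m/\mathfrak b_i$ and $x_j\in\mathfrak b_i$ for $j\ne i$. Let $\xi_i\in\operatorname{Ext}^1_C(\kappa,\kappa)$ be the class of
$$0\to\kappa\xrightarrow{\,x_i\,}A/\mathfrak b_i\to\kappa\to0.$$

Let $K$ be the Koszul complex of $x_1,\dots,x_n$ over $A$. Then $\operatorname{Ext}^*_A(K,\kappa)$ is the exterior algebra over $\kappa$ on generators $e_1,\dots,e_n$. The connecting homomorphism of $\xi_i$ acts on it as $\pm e_i\wedge-$. Hence the composite
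$$K\to A/\mathfrak a\to\kappa\xrightarrow{\ \xi_1\cdots\xi_n\ }\kappa[n]$$
in $\mathsf D(A)$ is $\pm e_1\wedge\dots\wedge e_n\ne0$. This contradicts (7.2).

So $\mathfrak m/\overline{\mathfrak m^2}$ is finite-dimensional. By Nakayama's lemma, lifts of a basis generate $\mathfrak m$ modulo every open ideal. Finitely generated ideals of the linearly compact ring $A$ are closed, so these lifts generate $\mathfrak m$. The powers of $\mathfrak m$ are then closed and of finite codimension, so they are open and define the topology. Thus $A$ is $\mathfrak m$-adically complete with finitely generated maximal ideal. It is therefore Noetherian.

Now $C_\lambda$-comodules are the $\mathfrak m$-torsion $A$-modules, and their Ext groups agree with those over $A$. Apply (7.1) to $M_i=A/\mathfrak m^i$, and let $\Pi=\prod_iM_i$ be the product of $A$-modules. We get $H^n_{\mathfrak m}(\Pi)=0$ for $n>m$. Completeness gives an exact sequence
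$$0\to A\to\Pi\to\Pi\to0,$$
so $H^n_{\mathfrak m}(A)=0$ for $n>m+1$. By Grothendieck's nonvanishing theorem, $\dim A\le m+1$. This bound does not depend on $\lambda$.

*Sufficiency.* This direction is classical MGM duality, applied to each component. Suppose that each $A=C_\lambda^*$ is Noetherian of dimension at most $e$. Represent $\mathbb R\Gamma_{\mathfrak m}(A)$ by a complex $B_\lambda$ of torsion modules in degrees $0,\dots,e$.

This complex has Artinian cohomology and satisfies $\mathbb R\mathrm{Hom}_A(B_\lambda,B_\lambda)=A$. It is also quasi-isomorphic to a finite complex of free $A$-modules in nonnegative degrees, the telescope complex. See [PSY] and [P5, Example 4.8]. So $B_\lambda$ satisfies (e), with $\operatorname{pd}_\ell B_\lambda\le0$. By Theorem A it is dedualizing, and all four of its dimensions are at most $0$.

The equivalences for the components therefore have uniformly bounded amplitude in both directions. Their product shows that the finite complex $B=\bigoplus_\lambda B_\lambda$ satisfies (a) for the pair $(C,C)$. ∎
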